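\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\bG}{\mathbf G}

\title{Optimal bipartite hole conditions for approximate tree decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Kim and Liu proved that a dense almost regular $n$-vertex graph with bi-independence number $o(n)$ has an approximate decomposition into any bounded degree trees on at most $(1-o(1))n$ vertices. They asked how small the bi-independence number of a dense regular graph must be to allow spanning trees. We show that the answer is $n\log\log n/\log n$, up to a constant factor, and that the corresponding edge probability for randomly perturbed graphs is $\log n/n$.

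More generally, we find the optimal order of the bi-independence number for spanning trees of any maximum degree $3\le\Delta\le c\sqrt n$, and we show that this result fails at $\Delta=\lceil\sqrt n\,\rceil$. For almost spanning trees in almost regular graphs, we show that the optimal order is $n\log\Delta/\Delta$ for all $\Delta\le cn$.
\end{abstract}

\maketitle

\section{Introduction}

Many problems in extremal graph theory ask when a dense graph contains a given large sparse graph. Decomposition problems ask for many such subgraphs at once. A collection $\cT$ of graphs \emph{packs} into $G$ if its members have pairwise edge-disjoint copies in $G$. When $e(\cT):=\sum_{T\in\cT}e(T)$ is close to $e(G)$, such a packing is called an \emph{approximate decomposition}.

For trees, the subject has been driven by the conjectures of Ringel and of Gy\'arf\'as and Lehel. Joos, Kim, K\"uhn and Osthus~\cite{JKKO} proved both for large bounded degree trees, and Ringel's conjecture is now known for all large trees~\cite{KS,MPS}. For arbitrary collections of trees with maximum degree $O(n/\log n)$, approximate decompositions of random or quasirandom graphs were found by Ferber and Samotij~\cite{FS} in the almost spanning case and by Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} in the spanning case. See~\cite{ABCHPT} for exact results. Condon, Kim, K\"uhn and Osthus~\cite{CKKO} showed that, for bounded degree trees, any almost regular host of degree at least $(\frac12+o(1))n$ will do.

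A host of smaller degree may be disconnected, so another assumption is needed. An \emph{$(s,t)$-bipartite hole} is a pair of disjoint vertex sets of sizes $s$ and $t$ with no edge between them. The \emph{bi-independence number} $\ta(G)$ is the largest $r$ such that $G$ has an $(s,t)$-bipartite hole whenever $s+t=r$. McDiarmid and Yolov~\cite{MY} introduced it to find Hamilton cycles, including edge-disjoint ones (see also~\cite{HLL}). Han, Hu, Ping, Wang, Wang and Yang~\cite{HHPWWY} proved that linear minimum degree and $\ta(G)=o(n)$ force one copy of each bounded degree spanning tree.

The closest work to ours is that of Kim, Kim and Liu~\cite{KKL}. They proved that an almost $\alpha n$-regular graph with $\ta(G)=o(n)$ has an approximate decomposition into any almost spanning trees of bounded degree. Our first theorem extends this up to linear degree. We allow the hole condition to be carried by a second graph $H$. The theorem of~\cite{KKL} is the case where $H=G$ and $\Delta$ is constant.

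\begin{theorem}\label{thm:almost}
For all $0<\alpha,\nu\le1$ there exist $c,\xi>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $2\le\Delta\le cn$. Let $G$ and $H$ be graphs on the same $n$ vertices such that $d_G(v)=(\alpha\pm\xi)n$ for all but at most $\xi n$ vertices $v$, and
\[\ta(H)\le \frac{cn\log\Delta}{\Delta}.\]
Then a collection $\cT$ of trees packs into $G\cup H$ whenever
\begin{enumerate}[label=(\roman*)]
\item $|T|\le(1-\nu)n$ and $\Delta(T)\le\Delta$ for all $T\in\cT$,
\item $e(\cT)\le(1-\nu)e(G)$.
\end{enumerate}
\end{theorem}

For almost spanning trees, this goes beyond the degree bound $O(n/\log n)$ of~\cite{ABHP,FS} even when the host is complete or is a dense random graph.

For spanning trees, the examples in~\cite{KKL} show that neither almost regularity nor the bound $\ta(G)=o(n)$ is strong enough. Question~1.3 of that paper asks for the optimal function $f$ such that $\ta(G)=o(f(n))$ suffices when $G$ is exactly regular. Our main theorem answers this question. It also allows the degrees to grow and covers the whole transition from spanning to almost spanning trees. Put
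\[K(n,\Delta,s):=\Delta\Big(1+\log_\Delta\frac n{s+1}\Big).\]

\begin{theorem}\label{thm:main}
For all $0<\alpha,\nu<1$ there exist $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, $2\le\Delta\le c\sqrt n$, $0\le s<n$ and $K:=K(n,\Delta,s)$. Let $G$ and $H$ be graphs on the same $n$ vertices such that $G$ is $d$-regular with $d\ge\alpha n$, and
\[\ta(H)\le\frac{cn\log K}{K}.\]
Then a collection $\cT$ of trees packs into $G\cup H$ whenever
\begin{enumerate}[label=(\roman*)]
\item $|T|\le n-s$ and $\Delta(T)\le\Delta$ for all $T\in\cT$,
\item $e(\cT)\le(1-\nu)e(G)$.
\end{enumerate}
\end{theorem}

The next proposition shows that the hole conditions in both theorems are best possible up to the value of $c$. For Theorem~\ref{thm:almost}, apply it with $s=\lceil\nu n\rceil$. It develops the ternary tree example of~\cite{CLNS,KKL}.

\begin{proposition}\label{prop:sharp}
For each $0<\alpha\le\frac12$ there exist $c,C>0$ such that the following holds for all large $n$ divisible by $4$. Let $3\le\Delta\le cn$ and $0\le s\le n/10$, and suppose $K:=K(n,\Delta,s)\ge C$. Then there are an $\lfloor\alpha n\rfloor$-regular $n$-vertex graph $G$ with $\ta(G)\le Cn\log K/K$ and an $(n-s)$-vertex tree $T$ with $\Delta(T)\le\Delta$ such that $\lfloor\alpha n/4\rfloor$ copies of $T$ do not pack into $G$.
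\end{proposition}

For fixed $\Delta\ge3$ and $s=0$ we have $K=\Theta(\log n)$. So for $\alpha\le\frac12$ the answer to the question of Kim, Kim and Liu is
\[f(n)=\frac{n\log\log n}{\log n}.\]
For $\alpha>\frac12$ no hole condition is needed, by~\cite{CKKO}.

The range of $\Delta$ in Theorem~\ref{thm:main} is also optimal up to the value of $c$. Take $n/2$ disjoint pairs of vertices, and join every two pairs by one of the two possible perfect matchings, chosen at random. The resulting graph is $(\frac n2-1)$-regular, and a union bound gives $\ta=O(\log n)$ with high probability. Every vertex is at distance at least three from its mate, so there is no spanning tree of radius two. However, some $n$-vertex tree of radius two has maximum degree at most $\lceil\sqrt n\,\rceil$.

Both theorems apply to the randomly perturbed graphs of Bohman, Frieze and Martin~\cite{BFM}. For large $D\le n$, a union bound gives $\ta(\bG(n,D/n))\le10n\log D/D$ with high probability. Taking $H=\bG(n,CK/n)$ yields the following.

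\begin{corollary}\label{cor}
For all $0<\alpha,\nu<1$ there exist $c,\xi,C>0$ such that the following hold with high probability.
\begin{enumerate}[label=(\alph*)]
\item If $G,\Delta$ are as in Theorem~\ref{thm:almost} and $p\ge C\Delta/n$, then every collection $\cT$ as in that theorem packs into $G\cup\bG(n,p)$.
\item If $G,\Delta,s$ are as in Theorem~\ref{thm:main} and $p\ge CK(n,\Delta,s)/n$, then every collection $\cT$ as in that theorem packs into $G\cup\bG(n,p)$.
\end{enumerate}
\end{corollary}

For bounded degree spanning trees, (b) requires $p\ge C'\log n/n$. This matches the lower bound in~\cite{KKL} and answers the perturbed form of their question. The radius two example does not apply to this model, and we leave the following open.

\begin{question}
Does Corollary~\ref{cor}(b) hold for all $\Delta\le cn/\log n$?
\end{question}

As in~\cite{KKL}, most of each tree goes into regular pairs, and the hole condition supplies a few edges to connect the pieces. We do not use a blow-up lemma. Instead we embed one tree at a time, apply the regularity lemma afresh to the unused edges, and keep these edges almost regular by means of a potential function. For spanning trees, exact regularity tells us how many vertices to cover using the edges between any two classes of a fixed partition, even when these edges are very few.

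Several ingredients have earlier sources. The sparse edges of a regular graph were used to balance cycles in~\cite{GL,KLOS}. We cover the last vertices by the switching method of~\cite{BHKMPP,BMPP}, and we build the switches by the multiplicative weights method. We also use dependent random choice~\cite{FoxS} and a version of the classical cutwidth bound for trees (see~\cite{CMST}).

\section{Preliminaries}

We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$, and we omit inessential roundings. Let $d_G(v,A):=|N_G(v)\cap A|$ and $e_G(A,B):=\sum_{v\in A}d_G(v,B)$, where $A$ and $B$ need not be disjoint. In a rooted tree, $T(x)$ is the subtree formed by $x$ and its descendants. Concentration statements for which no reason is given follow from Chernoff's inequality and a union bound.

Let $A,B$ be disjoint vertex sets, and consider all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\epsilon|A|$ and $|B'|\ge\epsilon|B|$. The pair $(A,B)$ is \emph{$\epsilon$-regular} if the density of each such $(A',B')$ is within $\epsilon$ of that of $(A,B)$. It is \emph{$(\epsilon,\delta)$-dense} if each such density is at least $\delta$. In that case, for each such $B'$, fewer than $\epsilon|A|$ vertices of $A$ have fewer than $\delta|B'|$ neighbours in $B'$. The pair is \emph{$(\epsilon,\delta)$-super-regular} if it is $(\epsilon,\delta)$-dense and each vertex is adjacent to at least a $\delta$-proportion of the other side.

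\begin{lemma}[Szemer\'edi's regularity lemma]\label{lem:reg}
Let $1/n\ll1/M\ll\epsilon,1/q$, and let $\cQ$ be a partition of the vertices of an $n$-vertex graph into at most $q$ parts. Then there are $r\in[1/\epsilon,M]$ disjoint clusters of equal size, each inside a part of $\cQ$, which cover all but at most $\epsilon n$ vertices and form at most $\epsilon r^2$ pairs that are not $\epsilon$-regular.
\end{lemma}

\begin{lemma}[Krivelevich, Kwan and Sudakov {\cite[Section 2.2.1]{KKS}}]\label{lem:KKS}
Let $1/n\ll1/r\ll\epsilon\ll\delta\ll\alpha$. The vertices of any $n$-vertex graph with minimum degree at least $\alpha n$ can be partitioned into sets of size at least $n/r$ which are matched into $(\epsilon,\delta)$-super-regular pairs.
\end{lemma}

The next lemma is a form of the standard fact that random subsets inherit density.

\begin{lemma}\label{lem:inherit}
Let $1/n\ll\kappa,\epsilon,\delta,\lambda$ and $p,p'\in[\kappa,1]$. Let $(A,B)$ be $(\epsilon,\delta)$-dense with $\kappa n\le|A|,|B|\le n$. Let $A'$ contain the vertices of $A$ independently, each with probability at most $p$, where $\mathbb E|A'|\ge\lambda p|A|$. Let $B'\subseteq B$ satisfy the same with $p'$. Then with high probability $(A',B')$ is $(3\epsilon/\lambda,\delta/2)$-dense.
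\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:reg} with $\cQ=\{A,B\}$ and a parameter $\epsilon_1\ll\kappa,\epsilon,\delta,\lambda$. With high probability $|A'|\ge\lambda p|A|-o(n)$ and $|A'\cap W|\le p|W|+o(n)$ for each cluster $W$, and similarly for $B'$. Consider $A''\subseteq A'$ and $B''\subseteq B'$ of relative size at least $3\epsilon/\lambda$. Choose $\hat A\subseteq A$ meeting each cluster $W$ in $|A''\cap W|/p-o(n)$ vertices, and choose $\hat B$ similarly. Then $|\hat A|\ge\epsilon|A|$ and $|\hat B|\ge\epsilon|B|$. Regularity gives
\[e(A'',B'')=pp'e(\hat A,\hat B)\pm O(\epsilon_1n^2)\ge\tfrac\delta2|A''||B''|.\qedhere\]
\end{proof}

We use it to find disjoint pairs which represent the edges of a graph in the correct proportions.

\begin{lemma}\label{lem:pairs}
Let $1/n\ll\kappa\ll\eta,1/q$ and $\eta\ll\alpha$, and let $\alpha n\le a\le2n$. Let $L$ be a graph with $n/2\le|L|\le n$ and $\Delta(L)\le a$, and let $\cQ$ partition $V(L)$ into at most $q$ parts. Let $U$ contain each vertex $v$ independently with probability at most $1-d_L(v)/a$. Then with high probability $L-U$ contains vertex-disjoint $(\eta^4,\eta)$-super-regular pairs $(A_i,B_i)$, with $|A_i|=|B_i|=:m_i\ge\kappa n$ and each side inside a part of $\cQ$, such that
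\[\sum_{Q,Q'\in\cQ}\Big|m(Q,Q')-\frac{e_L(Q,Q')}a\Big|\le\frac{7\eta n}\alpha .\]
Here $m(Q,Q')$ is the total size of the sides in $Q$ whose opposite side is in $Q'$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:reg} with a parameter $\epsilon_1$, where $\kappa\ll\epsilon_1\ll\eta$. Keep only the regular pairs of density at least $5\eta$. This loses at most $3\eta n^2$ edges. Each vertex $v$ of each cluster $W$ independently selects at most one cluster, selecting $W'$ with probability $d_L(v,W')/a$ if $WW'$ was kept. We can couple these choices with $U$ so that the vertices of $U$ select nothing.

Let $A_{WW'}$ consist of the vertices of $W$ which select $W'$. With high probability, both $A_{WW'}$ and $A_{W'W}$ have size $e_L(W,W')/a\pm n^{2/3}$. By Lemma~\ref{lem:inherit} with $p=p'=|W|/a$, they form an $(\epsilon_1/\eta,2\eta)$-dense pair. Delete the vertices of relative degree below $2\eta$ from each pair and equalise the sides. This removes at most $\eta n$ vertices in total and gives the required pairs.
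\end{proof}

The following potential measures how far a graph is from having prescribed degrees. Let $L$ have at most $n$ vertices, partitioned into at most $r$ sets $V_j$. Let $q_j(v)\ge0$ be numbers with $\sum_jq_j(v)\le1$ for each $v$. Given $0<\eta<1$ and $a>0$, put
\[f_j(v):=d_L(v,V_j)-aq_j(v),\qquad\psi(x):=\sqrt{x^2+\eta^2n^2},\qquad\Psi(L,a):=\sum_{v,j}\psi(f_j(v)).\]

\begin{lemma}\label{lem:drift}
There is a refinement $\cQ$ of $(V_j)$ with at most $r(3/\eta)^r$ parts such that the following holds. If $0\le b\le2$, and $F\subseteq L$ has at most $n$ edges and $\max\{2,\Delta(F)\}\le\eta^2n$, then
\begin{equation}\label{eq:drift}
\Psi(L-F,a-b)\le\Big(1+\frac2a\Big)\Psi(L,a)+6\eta n+\sum_{Q,Q'\in\cQ}\Big|e_F(Q,Q')-\frac bae_L(Q,Q')\Big|.
\end{equation}
\end{lemma}
\begin{proof}
We have $|\psi'|\le1$ and $0\le\psi''\le1/(\eta n)$. Choose $\cQ$ so that each function $v\mapsto\psi'(f_j(v))$ varies by at most $\eta$ on each part. The change in $f_j(v)$ is $g_j(v):=bq_j(v)-d_F(v,V_j)$, and we have $\sum_{v,j}|g_j(v)|\le4n$ and $|g_j(v)|\le\eta^2n$. By Taylor's theorem, $\Psi$ increases by at most
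\[\sum_{v,j}\psi'(f_j(v))g_j(v)+2\eta n\le\sum_{Q,j}\Big|\sum_{v\in Q}g_j(v)\Big|+6\eta n.\]
Now substitute $q_j(v)=(d_L(v,V_j)-f_j(v))/a$ and use $\sum_{v,j}|f_j(v)|\le\Psi(L,a)$.
\end{proof}

A graph is \emph{$(x,y)$-joined} if any two disjoint sets of at least $x$ vertices have at least $y$ edges between them.

\begin{lemma}\label{lem:joined}
Let $1/n\ll c\ll\beta,\rho,1/C$ and $2\le K\le cn$. Let $H$ be an $n$-vertex graph with $\ta(H)\le cn\log K/K$, and keep each edge independently with probability $\rho$. With high probability the resulting graph is $(\beta n,CKn)$-joined. If $K\ge n^{0.47}$, then with high probability it is also $(n^{0.9},2n^{1.2})$-joined.
\end{lemma}
\begin{proof}
We may assume that $C\ge10$. Put $C':=2C/\rho$ and $t:=\lfloor cn\log K/K\rfloor+1$, so that $H$ has no $(t,t)$-bipartite hole. Suppose that disjoint sets $A,B$ of size $\beta n$ have $e_H(A,B)<C'Kn$. Then half of the vertices of $B$ have at most $2C'K/\beta$ neighbours in $A$. Since $Kt/n\le3c\log K$, a random $t$-subset of $A$ misses any one such neighbourhood with probability at least
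\[\big(1-4C'K/(\beta^2n)\big)^t\ge K^{-1/2}.\]
So some $t$-subset has at least $\beta n/(2\sqrt K)\ge t$ common non-neighbours in $B$, a contradiction. Thus $H$ is $(\beta n,C'Kn)$-joined.

If $K\ge n^{0.47}$, then $t\le n^{0.55}$. For disjoint $A,B$ of size $n^{0.9}$, each $t$-subset of $B$ sends edges to all but at most $t$ vertices of $A$. Hence $e_H(A,B)\ge n^{1.24}$. Both claims now follow from Chernoff's inequality and a union bound over at most $4^n$ pairs of sets.
\end{proof}

We turn to the trees. An \emph{$(h,k)$-ordering} of a rooted tree is a depth-first order of its vertices, starting at the root, together with a set of positions called \emph{cuts}. The beginning and the end are cuts, consecutive cuts are at most $h$ vertices apart, and at most $k$ edges cross each cut.

\begin{lemma}\label{lem:order}
Let $1\le h\le n$ and $\Delta\ge2$. Every rooted tree $T$ with $|T|\le n$ and $\Delta(T)\le\Delta$ has an $(h,k)$-ordering with $k=\Delta(1+\log_\Delta(n/h))$.
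\end{lemma}
\begin{proof}
Visit the children of each vertex in increasing order of the sizes of their subtrees. Put cuts at both ends and before each vertex whose parent $y$ has $|T(y)|>h$. Suppose there is a cut before $x$. If $|T(x)|>h$, there is a cut just after $x$, and otherwise there is one just after $T(x)$. So the cuts are at most $h$ apart.

Let $y_0,\dots,y_\ell=x$ be the path from the root, and let $y_i$ have $k_i$ later siblings. The cut before $x$ is crossed by at most $1+\sum_{i=1}^\ell k_i$ edges. Since $|T(y_{i-1})|\ge(k_i+1)|T(y_i)|$, we have $\prod_{i<\ell}(k_i+1)\le n/h$. Also $k_i+1\le\Delta$, so $k_i\le\Delta\log_\Delta(k_i+1)$ by concavity. The bound follows.
\end{proof}

A \emph{segment} is the set of vertices between two cuts. Its \emph{entrances} are its vertices with no parent in it, and its \emph{exits} are its vertices with a child after it. A segment has at most $k$ entrances and at most $k$ exits. The exits lie on one path from the root, as they are all ancestors of the next vertex in the order.

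An \emph{$\ell$-block} consists of two consecutive segments, possibly empty, with a $2$-colouring in which both colour classes have size in $[\ell-2h,\ell]$. The first segment is coloured by the parity of the depth and the second by the opposite parity. Every cut followed by at least $2\ell$ vertices is the start of an $\ell$-block. Indeed, take a segment with between $2\ell-2h$ and $\max\{0,2\ell-h\}$ vertices, and move the dividing cut from one end of it to the other. The difference between the colour classes changes sign and moves in steps of at most $2h$, so at some point its absolute value is at most $h$.

All our embeddings take place in the following setting.

\begin{setting}\label{set}
Let $1/n\ll\beta\ll\pi\ll\kappa\ll\sigma\le1/2$. Let $2\le\Delta\le k\le\beta n$, $h\le\beta n$ and $D:=k/\beta$. Let $T$ be a tree with an $(h,k)$-ordering, $|T|\le n$ and $\Delta(T)\le\Delta$. On a set $V$ of $n$ vertices we are given the following.
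\begin{itemize}[leftmargin=*]
\item A $(\beta n,Dn)$-joined graph $H_1$ and a graph $H_2$.
\item A family of vertex-disjoint \emph{pairs} $(\Gamma,A,B)$. Here $|A|=|B|=m\ge\kappa n$, and $(A,B)$ is $(\epsilon,\delta)$-super-regular in the graph $\Gamma$, where $\kappa\le\epsilon\le\delta^4\le10^{-4}$. The values $m,\epsilon,\delta$ may depend on the pair. All statements about pairs apply also with $A$ and $B$ exchanged.
\item Disjoint sets $P,P'$ of \emph{ports}, each of size at most $2\pi n$. For each pair, $|A\cap P'|\le2\pi m$, and each vertex of $B$ has at least $\delta\pi m/2$ $\Gamma$-neighbours in each of $A\cap P$ and $A\cap P'$.
\item A family $\mathcal W$ of at most $1/\kappa$ subsets of $P$, each of size at least $\kappa\pi n$.
\end{itemize}
\end{setting}

Given the pairs, we obtain suitable ports with high probability by placing each vertex independently in $P$ with probability $\pi$, in $P'$ with probability $\pi$, and otherwise in neither. The constants implicit in $O_*(\cdot)$ may depend on the constants to the right of $\beta$ in the current hierarchy, but not on $\beta$.

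\begin{lemma}\label{lem:connect}
In Setting~\ref{set} there is $V^*\subseteq V$ with $|V\setminus V^*|\le\pi^2n$ such that the following hold for all $u\in V^*$, all $W\in\mathcal W$, all pairs $(\Gamma,A,B)$ and all $F\subseteq B$.
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} $d_{H_1}(u,W\cap V^*)\ge D$.
\item\label{C2} If $|F|\ge\epsilon m$, then at least $\pi D$ vertices $w\in N_{H_1}(u)\cap A\cap P\cap V^*$ have $d_\Gamma(w,F)\ge\Delta$.
\item\label{C3} If $H_2$ is $(n^{0.9},n^{1.2})$-joined, $\sigma\le\delta/8$ and $|F|\ge\sigma m$, then at least $n^{0.2}$ vertices $w\in N_{H_2}(u)\cap A\cap P'\cap V^*$ have $d_\Gamma(w,F)\ge\sigma^{200}m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $V^*=V$ and repeatedly delete a vertex which violates a condition. Violations persist as $V^*$ shrinks. Suppose that $\pi^2n$ vertices get deleted, and stop at that moment. Then a set $Z$ of at least $\pi^3n$ deleted vertices violate the same condition for the same set $W$ or the same ordered pair. This condition is not \ref{C1}, since that would give $e_{H_1}(Z,W\cap V^*)<Dn$. So each $u\in Z$ has a set $F_u$ witnessing its violation.

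Suppose the condition is \ref{C2}. We count the triples $(u,w,z)$ with $u\in Z$, $z\in F_u$ and $w\in N_{H_1}(u)\cap A_z$, where $A_z:=N_\Gamma(z)\cap A\cap P\cap V^*$. There are at most $|Z|(\pi Dn+\Delta n)\le2\pi Dn|Z|$ of them. On the other hand, $|A_z|\ge\beta n$ for each $z\in B$, so all but at most $\beta n$ vertices of $Z$ have at least $D$ $H_1$-neighbours in $A_z$. Hence there are at least $D(\epsilon m|Z|-\beta n^2)\ge\kappa^2Dn|Z|/2$ triples, a contradiction.

Suppose the condition is \ref{C3}. Put $A^\circ:=A\cap P'\cap V^*$. For each $u\in Z$ we have
\[e_\Gamma(A^\circ,F_u)\ge\sigma m\cdot\delta\pi m/4\ge\sigma^2m|A^\circ|.\]
Sample $t:=\lfloor\log n/(50\log(1/\sigma))\rfloor$ vertices of $B$ uniformly and independently. Let $Z'$ consist of the $u\in Z$ for which $F_u$ contains the sample, and let $A'$ be the common neighbourhood of the sample in $A^\circ$. Then $(u,w)\in Z'\times A'$ with probability $(d_\Gamma(w,F_u)/m)^t$. By convexity,
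\[\mathbb E\big[|Z'||A'|\big]\ge|Z||A^\circ|\sigma^{2t}\ge2n^{1.9}.\]
Let $b$ count the $(u,w)\in Z'\times A'$ with $d_\Gamma(w,F_u)<\sigma^{200}m$. Then $\mathbb Eb\le n^2\sigma^{200t}\le1/n$. So some sample has $|Z'||A'|-n^2b\ge n^{1.9}$, which forces $b=0$ and $|Z'|,|A'|\ge n^{0.9}$. Some $u\in Z'$ now has at least $n^{0.2}$ $H_2$-neighbours in $A'$, contrary to the choice of $F_u$.
\end{proof}

We always embed $T$ block by block from the left, mapping all exits into $V^*$. We give the root a fictitious parent at a vertex of $V^*$. Thus the parent of every entrance is mapped into $V^*$. A whole tree will be divided into $O_*(1)$ segments. The set $P$ and the graph $H_1$ will be used only for entrances, exits and $O_*(k)$ further vertices. The set $P'$ and the graph $H_2$ will be used only for the at most $n^{0.05}$ vertices with more than $n^{0.95}$ grandchildren. Since $O_*(k)<\pi D$, \emph{each of \ref{C1}--\ref{C3} always provides a port not yet used by the current tree.}

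\begin{lemma}\label{lem:fill}
In Setting~\ref{set}, let $(\Gamma,A,B)$ be a pair, and let $A_0\subseteq A$ and $B_0\subseteq B$ have size at least $\ell+\sqrt\epsilon m$. Then the next $\ell$-block can be embedded injectively into $V^*$, with a prescribed colour class in $A$ and the other in $B$, using only vertices of $A_0\cup B_0$ which are not ports and $O_*(k)$ unused vertices of $P$. A vertex mapped into $P$ is joined to its parent in $H_1$, and every other vertex is joined to its parent in $\Gamma[A,B]$.
\end{lemma}
\begin{proof}
Split the two segments of the block into $O(1/\epsilon)$ segments of size at most $\epsilon m$, and treat these in turn. When a segment is reached, each of $A_0,B_0$ has at least $\sqrt\epsilon m/2$ vertices in $V^*\setminus(P\cup P')$ which the block has not used. Deleting at most $\epsilon m$ of them on each side leaves sets $A_1,B_1$ such that $\Gamma[A_1,B_1]$ has minimum degree at least $\delta\sqrt\epsilon m/2-\epsilon m\ge4\epsilon m$.

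Embed an entrance destined for $A$ by \ref{C2}, with $F$ the unused part of $B_1$, and immediately embed its children within the segment into $F$. Treat the entrances destined for $B$ symmetrically. The rest of the segment can be embedded greedily into $\Gamma[A_1,B_1]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:almost}}

We prove the following version, which will be needed again in Section~\ref{sec:main}.

\begin{lemma}\label{lem:almost}
Let $1/n\ll1/C\ll\beta\ll\eta\ll\alpha,\nu$, and let $\Delta\ge2$ and $\alpha n\le d\le n$. Let $G,H$ be edge-disjoint graphs on the same $n$ vertices such that $\sum_v|d_G(v)-d|\le\eta n^2$ and $H$ is $(\beta n,C\Delta n)$-joined. Let $\cT$ be a collection of trees, each with at most $(1-\nu)n$ vertices and maximum degree at most $\Delta$. If $e(\cT)\le(1-\nu)dn/2$, then $\cT$ packs into $G\cup H$.
\end{lemma}
\begin{proof}
Assume $\nu\le1/3$, and note that $\Delta\le n/C$. Discard the trees with no edges. While two trees have at most $n/3$ vertices each, merge them by identifying two leaves. Afterwards $|\cT|\le2n$. Choose $\beta\ll\pi\ll\kappa\ll\eta$, and order the trees by Lemma~\ref{lem:order} with $h=\beta n$, so that $k\le\Delta\log_2(2/\beta)$. In this proof, $O(\cdot)$ depends only on $\alpha$ and $\nu$.

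We embed the trees one by one. Let $L$ be the unused part of $G$. Start with $a=d$, and decrease $a$ by $b:=2|T|/n$ after embedding $T$. Then $a\ge\nu d/2$ throughout. Define $\Psi$ using the single class $V_1=V(G)$ and $q_1\equiv1$, and put $\xi:=\Psi(L,a)/n^2\ge\eta$. Initially $\xi\le2\eta$.

We claim that if $\xi\le\sqrt\eta$, then the next tree can be embedded using $O_*(k)$ edges of $H$, so that $\xi$ grows by a factor of at most $1+O(1/n)$. This suffices. Indeed, it gives $\xi=O(\eta)\le\sqrt\eta$ throughout, and the unused part $H_1$ of $H$ remains $(\beta n,kn/\beta)$-joined because $1/C\ll\beta$.

Let $\cQ$ be given by Lemma~\ref{lem:drift}. Delete $O(\xi n^2)$ edges from $L$ to obtain $L'$ with $\Delta(L')\le a$, and apply Lemma~\ref{lem:pairs} to $L'$ with $U=\emptyset$. The resulting pairs satisfy
\begin{equation}\label{eq:prop}
\sum_{Q,Q'}\big|m(Q,Q')-e_L(Q,Q')/a\big|=O(\xi n),\qquad\text{and hence}\qquad 2\sum_im_i=n-O(\xi n).
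\end{equation}
Choose ports to obtain Setting~\ref{set}, with $H_2$ and $\mathcal W$ empty. Put $m_i':=|T|m_i/(2\sum_jm_j)\le(1-\nu/2)m_i$. Divide $T$ into consecutive blocks, one for each pair, whose colour classes have size $m_i'\pm O_*(h)$. Embed them by Lemma~\ref{lem:fill}.

Let $F$ consist of the edges of $L$ that were used. The $i$th pair contains $2m_i'\pm O_*(h+k)$ of them, and $\sum_i|2m_i'-bm_i|=O(\xi n)$. By \eqref{eq:prop}, the sum in \eqref{eq:drift} is $O(\xi n)$. So $\Psi$ grows by $O(\xi n)$, which proves the claim.
\end{proof}

To deduce Theorem~\ref{thm:almost}, choose $1/n_0\ll c\ll1/C\ll\beta\ll\xi\ll\alpha,\nu$. Mark each edge of $G\cup H$ independently with probability $\xi$. By Lemma~\ref{lem:joined}, with high probability the marked edges of $H$ form a $(\beta n,C\Delta n)$-joined graph. With high probability the unmarked edges of $G$ form a graph $G'$ with $\sum_v|d_{G'}(v)-\alpha n|\le4\xi n^2$. Now apply Lemma~\ref{lem:almost} with $\alpha n,4\xi,\nu/2$ in place of $d,\eta,\nu$. \qed

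\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof uses the following lemma, which we prove in Section~\ref{sec:absorb}. It embeds a small block in such a way that many of its low degree vertices can later be moved.

\begin{lemma}\label{lem:absorb}
In Setting~\ref{set}, suppose that $k\Delta\le\beta n$, and that $H_2$ is $(n^{0.9},n^{1.2})$-joined if $\Delta\ge n^{0.47}$. Let $(\Gamma,A,B)$ be a pair with $\epsilon\ll\mu\ll\sigma\ll\delta$ in which at most $3\mu m$ vertices have been used. Let $\mathcal N$ be a non-empty family of at most $n$ subsets of $B$, each of size at least $\delta m$.

Then the current embedding $\phi$ extends to the next $\mu m$-block $I$, using edges of $\Gamma\cup H_1\cup H_2$ and unused vertices of $V^*$, with one colour class in $A$ and the other in $B$. Moreover, there is an independent set $\cX\subseteq I$ of size at least $\mu^2m$ with the following properties.
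\begin{enumerate}[label=\rm(A\arabic*)]
\item\label{A1} Each $x\in\cX$ has $d_T(x)\le2$, $N_T(x)\subseteq I$ and $\phi(x)\in A\setminus(P\cup P')$.
\item\label{A2} For all $x\in\cX$ and $N\in\mathcal N$, at least $\mu^2m$ vertices $x'\in\cX$ satisfy
\[\phi(N_T(x'))\subseteq N\qquad\text{and}\qquad\phi(N_T(x))\subseteq N_\Gamma(\phi(x')).\]
\end{enumerate}
\end{lemma}

We now prove Theorem~\ref{thm:main}. We use constants with $1/\theta\in\mathbb N$ and
\[\tfrac1n\ll c\ll\tfrac1C\ll\beta\ll\chi\ll\pi\ll\kappa\ll\gamma\ll\zeta\ll\tfrac1r\ll\epsilon\ll\mu\ll\sigma\ll\theta\ll\rho\ll\delta\ll\alpha,\nu,\]
and we put $\eta:=\gamma^2$. In this section, $O(\cdot)$ depends only on $\zeta$ and the constants to its right. In particular, it does not depend on $\gamma$.

Call a tree \emph{large} if it has more than $(1-\nu/4)n$ vertices. The number $t$ of large trees in $\cT$ satisfies
\begin{equation}\label{eq:t}
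2t\le(1-2\nu/3)d.
\end{equation}
Order each large tree by Lemma~\ref{lem:order} with $h:=\max\{1,\lfloor\beta s\rfloor\}$. Then $k\le K\log_2(8/\beta)$ and $k\Delta\le\Delta^2(1+\log_\Delta n)\le\beta n$. Extend each large tree to $n$ vertices by attaching a path of \emph{dummy} vertices to its last vertex, with a cut at every new position. There are at least $s$ dummy vertices, and we are free to leave them unembedded.

\medskip\noindent{\bf Step 1. Partitioning $G$.}
Lemma~\ref{lem:KKS} gives a partition of $V(G)$ into sets $V_j'$, where $V'_j$ is matched with $V'_{\bar j}$. We may assume that for all $i,j$, including $i=j$, the number of edges with one end in $V_i'$ and the other in $V_j'$ is either at least $2\zeta n^2$ or at most $\chi^3n^2$. To arrange this, prepare $r^2+1$ choices of $(\zeta,\gamma,\kappa,\pi,\chi)$ for which the intervals $(\chi^3,2\zeta)$ are disjoint, and use the pigeonhole principle. Take $\beta$ small enough for all the choices.

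Let $X$ consist of the vertices which meet more than $\chi n$ edges in the pairs with at most $\chi^3n^2$ edges. Then $|X|\le\chi n$. Put $V_j:=V_j'\setminus X$. Partition $X$ according to the vector $(\lfloor d_G(x,V_j)/(\theta^2|V_j|)\rfloor)_j$. The non-empty parts of $X$ and the sets $V_j$ are the \emph{classes}, and there are $O(1)$ of them.

A \emph{type} is an unordered pair $\tau=YY'$ of classes, possibly equal. Let $e_\tau$ be the number of edges of $G$ of type $\tau$, and put $\ell_\tau:=e_\tau/d$. We abbreviate $\ell_{V_iV_j}$ to $\ell_{ij}$. Since $G$ is $d$-regular, each class $Y$ satisfies
\begin{equation}\label{eq:quota}
|Y|=2\ell_{YY}+\sum_{Y'\ne Y}\ell_{YY'}.
\end{equation}
There are three kinds of types.
\begin{itemize}[leftmargin=*]
\item A type $V_iV_j$ is \emph{dense} if the pair $V_i',V_j'$ has at least $2\zeta n^2$ edges. Then $\ell_{ij}\ge\zeta n$. Each type $V_jV_{\bar j}$ is dense.
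\item A type $YV_j$ with $Y\subseteq X$ is \emph{exceptional} if the vertices of $Y$ have at least $\theta|V_j|$ neighbours in $V_j$. This holds for all of them or for none.
\item All other types are \emph{sparse}. They have at most $2\chi n^2$ edges in total. A sparse type is \emph{active} if $e_\tau\ge hn/\theta^2$.
\end{itemize}
Put $\omega(V_j):=\theta|V_j|$, and $\omega(Y):=|Y|$ for classes $Y\subseteq X$. Then
\begin{equation}\label{eq:omega}
\sum_Y\omega(Y)\le2\theta n,\qquad\text{and}\qquad d_G(v,Y')\le\omega(Y')\text{ whenever $v\in Y$ and $YY'$ is sparse.}
\end{equation}

Colour the edges of $G\cup H$ independently with five colours, with probabilities $\rho,\rho,\rho,\rho,1-4\rho$. Let $H_1,H_2$ consist of the edges of $H$ of the first two colours, and let $R,S,M$ consist of the edges of $G$ of the last three. Obtain a graph $L$ on $V(G)\setminus X$ by taking the edges of $M$ of dense types and dropping each edge of a type $V_jV_{\bar j}$ with probability $\gamma$. For $v\in V_i$, put
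\[q_j(v):=\begin{cases}(1-\gamma)d_G(v,V_j)/d&\text{if }j=\bar i,\\ d_G(v,V_j)/d&\text{if $j\ne\bar i$ and $V_iV_j$ is dense,}\\0&\text{otherwise.}\end{cases}\]
These numbers define $f_j$ and $\Psi$. We fix an outcome with the following properties, all of which hold with high probability.
\begin{itemize}[leftmargin=*]
\item Both $H_1$ and $H_2$ satisfy the conclusions of Lemma~\ref{lem:joined}.
\item In $R,S,M$ and $L$, the degree of each vertex into each class is within $n^{2/3}$ of its mean.
\item Each pair $(V_j,V_{\bar j})$ is $(2\epsilon,\rho\delta/2)$-super-regular in $R$.
\item The graph $M$ has at least $(1-5\rho)e_\tau$ edges of each active type $\tau$.
\end{itemize}

We embed the large trees one by one, deleting used edges from these graphs. After $t'$ trees, put $a:=(1-4\rho)d-2t'\ge\nu d/2$ and $\xi:=\Psi(L,a)/n^2\ge\eta$. For a suitable $C_0=O(1)$, we maintain the following properties, which hold initially.
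\begin{enumerate}[label=\rm(G\arabic*)]
\item\label{G1} $\xi\le2r\eta(1+C_0/n)^{t'}$, and $d_L(v)\ge a-2\zeta n$ for all $v\notin X$.
\item\label{G2} Each tree has used at most $2\gamma n$ edges of $R$, $O_*(k)$ edges of $H_1$ and $n^{0.05}$ edges of $H_2$.
\item\label{G3} Each tree has used at most $4\chi n/\alpha$ edges of $S$, and each vertex has lost at most $6\theta n$ edges of $S$.
\item\label{G4} The graph $M$ has lost at most $2\ell_\tau t'$ edges of each sparse type $\tau$.
\item\label{G5} $d_M(x,V_j)\ge\nu\theta|V_j|/2$ whenever $x\in Y$ and $YV_j$ is exceptional.
\end{enumerate}
Suppose they hold for some $t'<t$, and let $T$ be the next large tree. By \ref{G1}, $\gamma^2\le\xi\le\gamma^{3/2}$. By \ref{G2}, $H_1$ is still $(\beta n,CKn/2)$-joined, and $H_2$ is as required in Lemma~\ref{lem:absorb}.

\medskip\noindent{\bf Step 2. Choosing the pairs and the ports.}
Let $Z$ consist of the $v\notin X$ with $\sum_j|f_j(v)|>\zeta n$, so that $|Z|=O(\xi n)$. Delete $O(\xi n^2)$ edges from $L$ to obtain $L'$, in which the vertices of $Z$ are isolated and $d_{L'}(v,V_j)\le aq_j(v)$ for all $v,j$. For a dense type $\tau$, let $\ell'_\tau:=(1-\gamma)\ell_\tau$ if $\tau=V_jV_{\bar j}$ for some $j$, and let $\ell'_\tau:=\ell_\tau$ otherwise. Then $L'$ has $a\ell'_\tau-O(\xi n^2)$ edges of type $\tau$.

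Let $C_1=O(1)$ be large, and put $a':=a/(1+C_1\xi)$. For $v\in V_j$ put $p(v):=\gamma d_G(v,V_{\bar j})/d$, so that $d_{L'}(v)/a'\le1-p(v)+C_1\xi$. Let $U$ contain each $v\notin X\cup Z$ independently with probability $p(v)-C_1\xi$. For $v\in V_j$, this probability lies between $\delta/3$ and $1$ times $\gamma|V_{\bar j}|/d$.

Apply Lemma~\ref{lem:pairs} to $L',a',U$ and the partition $\cQ$ which Lemma~\ref{lem:drift} gives for $L$. We call the resulting pairs $(L',A_i,B_i)$ the \emph{main pairs}. They avoid $U\cup X\cup Z$. The sum of $m_i$ over the main pairs of a dense type $\tau$ is $(1+C_1\xi)\ell'_\tau\pm O(\xi n)$, with an implicit constant independent of $C_1$. As $\ell_\tau'\ge\zeta n/2$, we can fix $C_1$ so that
\begin{equation}\label{eq:capacity}
\ell'_\tau\le(1-\eta)\sum_{i\text{ of type }\tau}m_i\le\ell'_\tau+O(\xi n).
\end{equation}

Call a vertex \emph{tired} if it has lost more than $\zeta n$ edges of $R$. By \ref{G2} there are $O(\gamma n)$ tired vertices, so with high probability $U$ contains only $O(\gamma^2n)=O(\xi n)$ of them. Delete these from the sets $U\cap V_j$ and equalise the matched sets. This gives sets $U_j\subseteq V_j$ with
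\[|U_j|=|U_{\bar j}|=\gamma\ell_{j\bar j}\pm O(\xi n).\]
By \ref{G2}, $(V_j,V_{\bar j})$ is still $(2\epsilon,\rho\delta/4)$-dense in $R$. Each vertex of $V_j$ that is not tired has at least $\rho\delta|V_{\bar j}|/3$ $R$-neighbours in $V_{\bar j}$. By Chernoff's inequality and Lemma~\ref{lem:inherit}, we can therefore fix $U$ so that the following also hold.
\begin{enumerate}[label=\rm(U\arabic*)]
\item\label{U1} For $\Gamma\in\{R,L,M\}$, each vertex $v$ with $d_\Gamma(v,V_j)\ge\rho^2\theta|V_j|$ has $d_\Gamma(v,U_j)\ge\theta^2|U_j|$.
\item\label{U2} Each \emph{final pair} $(R,U_j,U_{\bar j})$ is $(\sqrt\epsilon,\theta^2)$-super-regular.
\end{enumerate}

Choose random ports $P,P'$ for the main and final pairs. Let $P_0$ consist of the vertices of $P$ which have lost at most $\theta n$ edges of $S$. By \ref{G3}, $|P\setminus P_0|=O(\chi n)$, and with high probability every vertex has at least $\rho\alpha|P_0|/3$ $S$-neighbours in $P_0$. By \ref{G4} and \eqref{eq:t}, $M$ still has at least $\nu e_\tau/2$ edges of each active type $\tau$. Let $E_\tau$ consist of those which avoid $P\cup P'$. By Markov's inequality, $|E_\tau|<\nu e_\tau/4$ has probability at most $8\pi$. So we can fix the ports with $|E_\tau|\ge\nu e_\tau/4$ for all active $\tau$.

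For an active type $\tau=YY'$, orient $E_\tau$ from $Y$ to $Y'$, arbitrarily if $Y=Y'$. At least a $4\rho^3$-proportion of the triples $(w,uu',w')\in P_0\times E_\tau\times P_0$ have $wu,u'w'\in S$. Repeatedly delete an element of the first or third factor lying in fewer than $\rho^3|P_0||E_\tau|$ remaining such triples, or an edge lying in fewer than $\rho^3|P_0|^2$. This destroys at most a $3\rho^3$-proportion of all triples. We are left with non-empty sets $W_\tau,E'_\tau,W'_\tau$ satisfying the following.
\begin{enumerate}[label=\rm(W)]
\item\label{W} The tail of each edge of $E_\tau'$ has at least $\rho^3|P_0|$ $S$-neighbours in $W_\tau$. Each vertex of $W_\tau$ is $S$-adjacent to the tails of at least $\rho^4e_\tau$ edges of $E'_\tau$. The same holds for heads and $W_\tau'$.
\end{enumerate}
Let $\mathcal W$ consist of all the sets $W_\tau$ and $W'_\tau$. We are now in Setting~\ref{set}, and Lemma~\ref{lem:connect} gives a set $V^*$.

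\medskip\noindent{\bf Step 3. Using the sparse types.}
Treat the active types $\tau=YY'$ in increasing order of $e_\tau/(\omega(Y)\omega(Y'))$. For each, we embed the next $\ell_\tau$-block. Split its two segments into $O(1)$ segments of size at most $\theta e_\tau/(2n)$, which is possible as $\tau$ is active.

Consider the moment when one of these segments is reached. Each type $YY''$ treated so far, including $\tau$, has covered at most $2\ell_{YY''}\le2\ell_\tau\omega(Y'')/\omega(Y')$ vertices of $Y$ other than ports. By \eqref{eq:omega}, all these vertices together meet at most $4\theta n\ell_\tau\le4\theta e_\tau/\alpha$ edges of $E'_\tau$. The same holds for $Y'$. Remove from $E_\tau'$ the edges meeting covered vertices. Then repeatedly remove all out-edges at a vertex whose out-degree is positive but below $\theta e_\tau/n$, and likewise for in-edges. Call the remaining digraph $E$.

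In total, at most $10\theta e_\tau/\alpha\le\rho^4e_\tau/2$ edges were removed. All positive in-degrees and out-degrees of $E$ are at least $\theta e_\tau/n$. By \ref{W}, each vertex of $W_\tau$ has at least $\rho^4e_\tau/(2n)\ge\theta e_\tau/n$ $S$-neighbours among the tails of $E$, and similarly for $W'_\tau$ and the heads.

Call the entrances and exits of the segment \emph{special}, and call its other vertices \emph{ordinary}. We map ordinary vertices of the first colour to tails of $E$ and those of the second colour to heads. We map special vertices of the first colour into $W'_\tau\cap V^*$ and those of the second colour into $W_\tau\cap V^*$. Going through the segment in order, we join each vertex to its parent as follows.
\begin{itemize}[leftmargin=*]
\item For an entrance, or a special vertex with a special parent, we use $H_1$ and \ref{C1}.
\item For a special vertex with an ordinary parent, we use $S$. By \ref{W}, there are at least $\rho^3|P_0|-\pi^2n$ choices, of which only $O_*(k)$ are used.
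\item For an ordinary vertex, we use $S$ if the parent is special and $E$ otherwise. There are at least $\theta e_\tau/n$ choices, of which at most half are used.
\end{itemize}
For each ordinary vertex with a special parent, we also discard from $M$ one edge of $E$ at its image. In this way, every image of an ordinary vertex loses an edge of a sparse type, and at most $2\ell_\tau$ edges of type $\tau$ are lost. So \ref{G4} is maintained.

This step covers at most $4\chi n/\alpha$ vertices, and it is the only step which uses $S$. By \eqref{eq:omega} and the discarding rule, a given vertex is the image of an ordinary vertex for at most $2\theta n$ trees. Each time it loses at most two edges of $S$, since an ordinary vertex has at most one special child. It is the image of a special vertex only while it has lost at most $\theta n$ edges of $S$. Its total loss is thus at most $5\theta n+\Delta$, and \ref{G3} is maintained.

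\medskip\noindent{\bf Step 4. Assigning directions and filling the main pairs.}
We give each uncovered vertex $v$ a \emph{direction} $j$ and a graph $\Gamma_v$ with $d_{\Gamma_v}(v,V_j)\ge\rho^2\theta|V_j|$.

A vertex $v\in V_i\setminus Z$ gets direction $\bar i$. We take $\Gamma_v:=R$ unless $v$ is tired. In that case we take $\Gamma_v:=L$, noting that $d_L(v,V_{\bar i})\ge aq_{\bar i}(v)-\zeta n\ge\nu\delta|V_{\bar i}|/5$.

A vertex $v\in Z$ gets $\Gamma_v:=L$ and a direction $j$ with $d_L(v,V_j)\ge\nu\alpha|V_j|/3$, which exists by \ref{G1}. Let $z_{ij}$ count the uncovered vertices of $Z\cap V_i$ with direction $j$. Note that $z_{ij}=0$ unless $V_iV_j$ is dense.

The vertices of $X$ get $\Gamma_v:=M$ and random directions. For a class $Y\subseteq X$, split $[0,1)$ into intervals, one for each exceptional type $YV_j$, whose lengths $p_{Y,j}$ are proportional to $e_{YV_j}$. Such a type exists by \eqref{eq:omega}. Let $x_1,\dots,x_b$ be the uncovered vertices of $Y$, and choose $u\in[0,1)$ uniformly at random. Give $x_i$ the direction whose interval contains $u+i/b$ modulo $1$. Then each $x_i$ gets direction $j$ with probability $p_{Y,j}$, and the number which do so is always $p_{Y,j}b\pm1$. The degree requirement holds by \ref{G5}.

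Inactive types have $\ell_\tau=O(h)$. So \eqref{eq:quota} and Step~3 show that $b$ is within $O_*(h+k)$ of the sum of $\ell_{YV_j}$ over the exceptional types $YV_j$. Hence $\ell_{YV_j}\pm O_*(h+k)$ vertices of $Y$ get direction $j$.

By \eqref{eq:capacity}, we can choose numbers $0\le m'_i\le(1-\eta)m_i$ whose sum over the main pairs of each dense type $\tau=V_jV_{j'}$ is
\[\ell'_\tau-z_{jj'}-z_{j'j}\quad\text{if }j\ne j',\qquad\qquad\ell'_\tau-z_{jj}\quad\text{if }j=j'.\]
Then $\sum_i(m_i-m_i')=O(\xi n)$. Use Lemma~\ref{lem:fill} to embed an $m_i'$-block into the uncovered part of each main pair in turn.

Let $y_j$ count the uncovered vertices of $X\cup Z$ with direction $j$. By \eqref{eq:quota}, the number of uncovered vertices of $V_j\setminus Z$ is now
\[\gamma\ell_{j\bar j}+\sum_{YV_j\text{ exceptional}}\ell_{YV_j}+\sum_iz_{ij}\pm O_*(h+k)=\gamma\ell_{j\bar j}+y_j\pm O_*(h+k).\]
Let $\hat U_j$ be the set of all uncovered vertices with direction $\bar j$. Its size is $\gamma\ell_{j\bar j}+y_j+y_{\bar j}\pm O_*(h+k)$, an expression symmetric in $j$ and $\bar j$. It contains all vertices of $U_j$ which were not covered in Step~3. Therefore
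\begin{equation}\label{eq:balance}
|\hat U_j|=|\hat U_{\bar j}|\pm O_*(h+k)\qquad\text{and}\qquad|\hat U_j\triangle U_j|=O(\xi n).
\end{equation}

\medskip\noindent{\bf Step 5. Completing the embedding.}
For $v\in\hat U_j$, put $N_v:=N_{\Gamma_v}(v)\cap U_{\bar j}$. By \ref{U1}, $|N_v|\ge\theta^2|U_{\bar j}|$. Treat the final pairs in turn, writing $m:=|U_j|$ and $m^*:=\min\{|\hat U_j|,|\hat U_{\bar j}|\}$. By \eqref{eq:balance}, $m^*=(1\pm O(\sqrt\gamma))m$.

Apply Lemma~\ref{lem:absorb} to $(R,U_j,U_{\bar j})$ with $\mathcal N=\{N_v:v\in\hat U_j\}$, and then apply it with $j$ and $\bar j$ exchanged. This gives sets $\cX_j$ and $\cX_{\bar j}$. \emph{Release} $2\epsilon^{1/4}m$ vertices of each, meaning that their images may be used a second time. Each side now has at least $m^*-2\mu m+\epsilon^{1/4}m$ vertices which are uncovered or are images of released vertices. Embed an $(m^*-2\mu m)$-block into these by Lemma~\ref{lem:fill}. Each of $\hat U_j,\hat U_{\bar j}$ has then received between $m^*-6h$ and $m^*$ vertices of $T$.

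At the start of this step, exactly $\sum_j|\hat U_j|$ vertices of $T$ were unembedded. So by \eqref{eq:balance}, only $O_*(h+k)$ remain once all final pairs have been treated. Since $h=1$ or $h\le\beta s$, only $O_*(k)$ of them are not dummy vertices. Embed these in order by \ref{C2}, each into $P\cap U_j$ for some $j$ such that $\hat U_j$ has so far received fewer than $|\hat U_j|$ vertices.

The resulting map $\phi$ is injective, except that the images of some released vertices are used twice. Each $\hat U_j$ has received at most $|\hat U_j|$ vertices, so it contains at least as many uncovered vertices as doubly used ones. For each released $x\in\cX_j$ with a doubly used image, take a different uncovered vertex $v\in\hat U_j$. Choose $x'$ by \ref{A2}, applied to $x$ and $N_v$. Since $\mu^2>4\epsilon^{1/4}$, we can take these vertices $x'$ to be distinct and not released. Move $x$ to $\phi(x')$, using edges of $R$, and move $x'$ to $v$, using edges of $\Gamma_v$. No neighbour of a moved vertex is moved, so we obtain an embedding.

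\medskip\noindent{\bf Step 6. Maintaining the properties.}
Step~5 embeds at most $2\gamma n$ vertices, so \ref{G2} is maintained. We verified \ref{G3} and \ref{G4} in Step~3.

For \ref{G1}, let $F$ consist of the edges of $L$ used by $T$. The $i$th main pair contains $2m_i'-O_*(h+k)$ of them. Step~5 uses only $O(\xi n)$ more, because an uncovered vertex with $\Gamma_v=L$ lies in some $\hat U_j\setminus U_j$. Hence $\sum_{Q,Q'}|e_F(Q,Q')-2m(Q,Q')|=O(\xi n)$. Recall that $e(L)-e(L')=O(\xi n^2)$ and $a'=(1-O(\xi))a$. By Lemma~\ref{lem:pairs}, the sum in \eqref{eq:drift} with $b=2$ is therefore $O(\xi n)$. So $\xi$ grows by a factor of at most $1+O(1/n)$. The implicit constant does not depend on $C_0$, which entered only through the bound $\xi\le\gamma^{3/2}$, and we take $C_0$ to be this constant.

A vertex $v\notin X\cup Z$ had $d_L(v)\ge a\sum_jq_j(v)-\zeta n\ge a-2\gamma n-\zeta n$, and it loses at most $\Delta$ edges. A vertex of $Z$ loses at most two edges of $L$, by \ref{A1}, while $a$ decreases by two. So \ref{G1} is maintained.

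It remains to consider \ref{G5}. Make all choices other than the random directions by a fixed rule, and stop the process if \ref{G5} fails. Let $YV_j$ be exceptional and let $x\in Y$. By \eqref{eq:omega} and the definition of the classes,
\[p_{Y,j}\le\frac{(1+\theta)d_G(x,V_j)}{d-2\theta n}.\]
By Azuma's inequality, with high probability each such $x$ gets each such direction $j$ at most $tp_{Y,j}+n^{2/3}$ times. Edges of $M$ from $x$ to $V_j$ are used only on these occasions, at most two at a time. By \eqref{eq:t}, at most $(1-0.6\nu)d_G(x,V_j)$ of them are used, out of at least $(1-5\rho)d_G(x,V_j)$. So with high probability \ref{G5} never fails, and all the large trees are packed.

Finally, \ref{G1} gives $\sum_v|d_L(v)-a|\le3\gamma n^2$, where we regard the vertices of $X$ as isolated in $L$. The number of edges in the remaining trees is at most
\[(1-\nu)\frac{dn}2-t\Big(1-\frac\nu3\Big)n\le\Big(1-\frac\nu3\Big)\frac{an}2.\]
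By Lemma~\ref{lem:almost}, with $a,\nu\alpha/2,\nu/4,3\gamma,C/2$ in place of $d,\alpha,\nu,\eta,C$, they pack into $L\cup H_1$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Lemma~\ref{lem:absorb}}\label{sec:absorb}

\noindent{\bf Step 1. Preparing the block.}
Let $I^*$ be the larger segment of $I$, so that $|I^*|\ge\mu m/2$. At least half of its vertices have degree at most two in the forest $T[I^*]$. From these, discard the at most $k(\Delta+2)$ exits, entrances and children of entrances. At least $\mu m/20$ of the rest have the same depth modulo $4$, and we call them \emph{candidates}. The grandparent and all neighbours of a candidate lie in $I^*$. We send the colour class of the candidates to $A$. The other segment of $I$ is embedded as in the proof of Lemma~\ref{lem:fill}, so we describe only the embedding of $I^*$.

Put $A':=(A\cap V^*)\setminus(P\cup P')$, and define $B'$ similarly. At most $5\mu m$ vertices of the pair are ever used in this proof. So each vertex of the pair always has at least $\delta m/2$ unused neighbours in $A'\cup B'$ on the opposite side. To embed a vertex \emph{greedily} is to use such a neighbour of the image of its parent or, for an entrance, to use \ref{C2}.

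A \emph{cherry} is a path $uvu'$ in $\Gamma$ with $v\in A'$ and $u,u'\in B'$ such that $u,u'$ have at least $\delta^2m$ common neighbours in $A$. A \emph{demand} is a pair $(N,N')$, where $N\in\mathcal N$, and $N'$ is the common neighbourhood in $A$ of two vertices of $B$ and has size at least $\delta^2m$. There are at most $n^3$ demands. The cherry $uvu'$ \emph{serves} $(N,N')$ if $u,u'\in N$ and $v\in N'$.

Each demand is served by at least $\delta^6m^3/8\ge4\sigma m^3$ ordered cherries. Indeed, $N'':=N'\cap A'$ has size at least $\delta^2m/2$. At least $\delta m/2$ vertices $u\in N\cap B'$ are adjacent to at least a $\delta$-proportion of $N''$. Given $u$, at least $\delta m/2$ other vertices $u'\in N\cap B'$ are adjacent to at least a $\delta$-proportion of each of $N_\Gamma(u)\cap N''$ and $N_\Gamma(u)\cap A$. There are then at least $\delta^4m/2$ choices for $v$.

The set $\cX$ will consist of candidates which are \emph{placed on cherries} $uvu'$. This means that the parent goes to $u$, the candidate to $v$, and its child, if it has one, to $u'$. It suffices to ensure that each demand is served by the cherries of at least $\mu^2m$ members of $\cX$. Then \ref{A2} follows by taking $N'$ to be the common neighbourhood of the ends of the cherry of $x$.

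\medskip\noindent{\bf Step 2. Serving the demands.}
Put $\Lambda:=n^{0.95}$. We place candidates on cherries in \emph{rounds}, at most $\Lambda$ in each. At the start of a round, give weight $e^{-y/\Lambda}$ to a demand which has been served $y$ times, and let $\Phi$ be the total weight. A cherry is \emph{useful} if the demands it serves have total weight at least $\sigma\Phi$. By averaging, at least $3\sigma m^3$ cherries are useful. So at least $2\sigma m$ vertices of $B'$ begin at least $\sigma m^2$ useful cherries each. The unused ones form the \emph{target} $F$ of the round, and $|F|\ge\sigma m$.

Suppose that we embed the parents of $b\le\Lambda$ candidates into $F$. Since $10\mu m^2<\sigma m^2$, we can then place these candidates one at a time on useful cherries whose last two vertices are unused. As $e^{-x}\le1-x/2$ on $[0,1]$, the round multiplies $\Phi$ by at most $1-\sigma b/(2\Lambda)$. At the end we have $\Phi\le n^3\exp(-\sigma|\cX|/(2\Lambda))$, so each demand is served at least $\sigma|\cX|/2-3\Lambda\log n$ times. It is therefore enough to arrange the rounds so that
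\begin{equation}\label{eq:enough}
|\cX|\ge\sigma^{201}\mu m.
\end{equation}

\noindent{\bf Step 3. Reaching the targets.}
The \emph{load} of a vertex is the number of candidates among its grandchildren. A vertex of positive load is \emph{light} if its load is at most $\Lambda$, and \emph{heavy} otherwise. Call a vertex \emph{relevant} if it is the parent of a candidate. The vertices of positive load, the relevant vertices, the candidates and the children of candidates have four different depths modulo $4$.

\smallskip\noindent{\bf Case 1.} \emph{The light vertices have total load at least $\mu m/40$.}
Embed $I^*$ greedily in order, skipping vertices which are already embedded, except that we start a round on reaching a light vertex $g$. Let $F$ be its target. We embed $g$ at a vertex with at least $\Delta$ neighbours in $F$. If $g$ is an entrance, this is possible by \ref{C2}. Otherwise, one of the at least $\delta m/2$ greedy choices has at least $\delta|F|\ge\Delta$ neighbours in $F$. Embed the relevant children of $g$ into $F$ and complete the round. In the end $|\cX|\ge\mu m/40$, so \eqref{eq:enough} holds.

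\smallskip\noindent{\bf Case 2.} \emph{The heavy vertices have total load at least $\mu m/40$.}
Here $\Delta^2>\Lambda$, so \ref{C3} is available. There are at most $n^{0.05}$ heavy vertices. List them by decreasing load and split the list into consecutive \emph{groups} of size $q:=\lceil\sigma^{-200}\rceil$, ignoring an incomplete last group. All loads are at most $\Delta^2$, so the minimum loads of the groups sum to at least $\mu m/(40q)-\Delta^2$.

First embed, in order, only the members of the groups and their ancestors in $I^*$. On reaching a member $g$ of a group, let $B_g$ consist of the vertices of $B$ with no $\Gamma$-neighbour among the images of the members of that group embedded so far. If $|B_g|\ge\sigma m$, embed $g$ at a vertex with at least $\sigma^{200}m$ neighbours in $B_g$. This is possible by \ref{C3} if $g$ is an entrance, and by density otherwise. In all other cases embed greedily. Afterwards, the neighbourhoods of the images of each group cover all but fewer than $\sigma m$ vertices of $B$.

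As long as there is a group in which every member has an unembedded relevant child, start a round. Its target $F$ has size at least $\sigma m$, so it contains a neighbour of the image of some member of that group. Embed an unembedded relevant child of this member there, and complete the round with the at most $\Delta\le\Lambda$ candidates among the children of that vertex. When no such group remains, embed the rest of $I^*$ greedily.

When the rounds ended, each group had a member all of whose relevant children were embedded. Such a child was embedded in a round unless it lies on the path between two heavy vertices, and there are at most $n^{0.1}$ children of the latter kind. Since $\Delta^2\le k\Delta\le\beta n$, we obtain
\[|\cX|\ge\frac{\mu m}{40q}-\Delta^2-n^{0.1}\Delta\ge\sigma^{201}\mu m.\]
This proves \eqref{eq:enough}, and with it the lemma. \qed

\section{Proof of Proposition~\ref{prop:sharp}}

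\noindent{\bf Step 1. The tree.}
Put $n':=n-s$. If $\Delta\ge4$, let $b$ be the largest odd integer below $\Delta$. Build $T$ recursively by taking a root and dividing the other vertices as equally as possible among $b$ subtrees, some of which may be empty. If $\Delta=3$, take $b=3$ and use one auxiliary vertex at each branching to carry two of the three subtrees. In both cases, a subtree at level $i$ of the recursion has $n'b^{-i}\pm2$ vertices.

We claim that if $V(T)$ is split into two parts of size at most $n/2$, then $\Omega(K)$ edges cross, with an absolute implicit constant. Each part has size $n'/2\pm s/2$. Modulo $n'$, this size is a signed sum of the numbers $|T(x)|$ over the lower ends $x$ of the crossing edges. When $x$ is auxiliary, replace $T(x)$ by its two subtrees. Dividing by $n'$, we obtain
\[\sum_{l=1}^y\pm b^{-i_l}\equiv\frac12\pm\epsilon\pmod1,\qquad\text{where }\epsilon:=\frac{s+4y}n,\]
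and $y\ge1$ is at most twice the number of crossing edges. We may assume that $y\le K\le3cn$, so that $\epsilon\le1/4$. Put $j_0:=\lfloor\log_b(1/(4\epsilon))\rfloor$. For $0\le j\le j_0$, multiplying by the odd number $b^j$ gives $\sum_{l:\,i_l>j}b^{j-i_l}\ge1/4$. Summing over $j$ gives $y/(b-1)\ge(j_0+1)/4$. Since $4(s+4y)\le20y(s+1)$ and $\log_b(20y)\le4+y/b$, we conclude that
\[\frac{4y}{b-1}\ge\max\Big\{1,\ \log_b\frac n{s+1}-4-\frac yb\Big\}.\]
Hence $y=\Omega(K)$, as claimed.

\medskip\noindent{\bf Step 2. The graph.}
Put $N:=n/2$ and $D:=\lfloor c_1K\rfloor$, where $c,1/C\ll c_1\ll\alpha$. Let $m:=\lceil4N\log D/D\rceil$. By first moment bounds, with positive probability $\bG(N,D/N)$ has no $(m,m)$-bipartite hole and has at most $m$ vertices of degree above $2D$. Deleting the edges at these vertices leaves a graph with maximum degree at most $2D$ and no $(2m,2m)$-bipartite hole.

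By Vizing's theorem, this graph splits into $D_0:=4D+2$ matchings, each covering at most $2N/3$ vertices. Extend them in turn to perfect matchings using new edges, which is possible by Dirac's theorem. We obtain a $D_0$-regular graph $G_0$. By the theorems of Dirac and Petersen, its complement splits into a perfect matching and $2$-factors. So $G_0$ is contained in an $(\lfloor\alpha n\rfloor-D_0)$-regular graph $G_1$ on the same vertices.

Take two disjoint copies of $G_1$, and join $u$ in the first to $v$ in the second whenever $uv\in E(G_0)$. The resulting graph $G$ is $\lfloor\alpha n\rfloor$-regular. It contains the $2$-blow-up of $G_0$, so it has no $(8m,8m)$-bipartite hole. Thus $\ta(G)\le16m\le Cn\log K/K$. Only $ND_0=O(c_1Kn)$ edges join its two halves, while by Step~1 each copy of $T$ needs $\Omega(K)$ of them. As $c_1\ll\alpha$, there is no packing of $\lfloor\alpha n/4\rfloor$ copies of $T$. \qed

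\end{document}
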